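# Turán systems within a logarithmic factor of the counting bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(s,r)$ be the least asymptotic edge density of an $r$-uniform hypergraph in which every $s$ vertices contain an edge. Counting gives $\binom{r+R}{R}t(r+R,r)\ge 1$. For fixed $R$ and $r\to\infty$, the best known upper bounds were $(1+o(1))R\ln R$ for large $R$, and $4$ for $R=1$. We prove that the limit $\mu_R=\lim_{r\to\infty}\binom{r+R}{R}t(r+R,r)$ exists for every $R$, that
$$\mu_R\le \ln R+\ln\ln R+1+o(1),$$
and that $\mu_1<1.81$. The main tool is a form of the alteration method in which the cost of a repair is proportional to the probability that it is needed.

## 1. Introduction

An $r$-graph *covers* a vertex set $S$ if $S$ contains one of its edges. A *Turán $(n,s,r)$-system* is an $r$-graph on $[n]$ that covers every $s$-set. Let $T(n,s,r)$ be its minimum size, and put
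$$t(s,r)=\lim_{n\to\infty}T(n,s,r)\Big/\binom nr .$$
Thus $1-t(s,r)$ is the Turán density of the complete $r$-graph on $s$ vertices. The problem of estimating it goes back to Turán (1941), and no value with $s>r\ge3$ is known; see the survey [13].

We fix $R=s-r$ and study the ratio to the counting bound,
$$m_R(s)=\binom sR\,t(s,s-R)\ \ge 1,$$
as $s\to\infty$.

### Previous results

- De Caen [1] proved $m_R(s)\ge s/(s-R)$. No lower bound with a limit greater than $1$ is known.
- Frankl and Rödl [4] proved $m_R(s)\le(1+o(1))R(R+4)\ln s$.
- Pikhurko [9] proved that $m_R(s)$ is bounded for each $R$, disproving a conjecture of de Caen. He obtained $\limsup_s m_1(s)\le4.911$ and, for large $R$,
$$\limsup_{s\to\infty} m_R(s)\le R\ln R+3R\ln\ln R .$$
- Liu and Pikhurko [8] extended the bound $(1+o(1))R\ln R$ to growing $R=o(\sqrt s)$.
- Gao, Kuang, Pikhurko and Wang [5] (August 2026) improved the constants to $4$ for $R=1$ and $8$ for $R=2$. For $R\ge3$, Pikhurko's bounds remained the best.

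To my knowledge, it was open whether $m_R(s)$ converges, even for $R=1$, and whether the order $R\ln R$ can be lowered at all.

### New results

**Theorem 1.** For every $R\ge1$, the limit $\mu_R=\lim_{s\to\infty}m_R(s)$ exists.

**Theorem 2.** For every $R\ge1$ and all reals $a,b>0$,
$$\mu_R\le\frac{a+be^{-a}}{\bigl(1-e^{-(a+b)/(R+1)}\bigr)^{R+1}}. \tag{1}$$
In particular, $\mu_R\le\ln R+\ln\ln R+1+o(1)$ as $R\to\infty$.

**Theorem 3.** We have $\mu_1<1.81$. Hence $1/r\le t(r+1,r)\le1.81/r$ for all large $r$.

Theorem 2 improves the dependence on $R$ exponentially. The gain is already substantial for small $R$:

| $R$ | previous bound | new bound | source |
|---|---|---|---|
| 1 | $4$ | $1.81$ | Theorem 3 |
| 2 | $8$ | $3.42$ | (1) with $a=2.2,\ b=8$ |
| 3 | $\approx14.04$ | $3.87$ | (1) with $a=2.6,\ b=13$ |
| 10 | $\approx53.6$ | $5.28$ | (1) with $a=4,\ b=54$ |
| 100 | $\approx764$ | $7.91$ | (1) with $a=6.8,\ b=900$ |

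These results do not determine $\mu_R$. In particular, Pikhurko's question [9] whether $t(r+1,r)=(1+o(1))/r$ remains open.

### Method and credits

The starting point is the sample-and-modify argument that Tsunoda, Fujiwara, Ando and Vandendriessche [14] use for separating parity-check matrices. They deliberately take a random sample too small to satisfy every constraint, and then pay for its expected deficiency.

For Turán systems, the direct repair adds one edge for each uncovered $s$-set. This is too expensive, because there are of order $n^R$ times more $s$-sets than $r$-sets. Instead, we repair with $r$-sets *all* of whose $s$-supersets are uncovered, as in a step of the Rödl nibble [12].

After sampling edges independently, essentially no such $r$-sets remain when $n$ is large. The new observation is that if we sample large *cliques*, a positive proportion remain, and they are spread evenly over the uncovered $s$-sets. A first round of cost about $a$ leaves a fraction $e^{-a}$ uncovered. A second round then reduces this fraction by a factor $e^{-b}$ at cost only $be^{-a}$.

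The few sets still uncovered are handled by Pikhurko's recursion [9], which comes from work on covering codes by Cooper–Ellis–Kahng, Krivelevich–Sudakov–Vu and Lenz–Rashtchian–Siegel–Yaakobi.

For Theorems 1 and 3, we use random vectors over a finite field to reduce large uniformity to bounded uniformity. Vector labellings were used for other Turán problems by Ellis, Ivan and Leader [3]. Zero coordinates of random kernel vectors also appear, for a different purpose, in Pikhurko, Yang and Zhu [11].

## 2. Partial systems and their completion

Throughout, $R$ is fixed, $r=s-R$ and $m=m_R$. We set $t(R,0)=1$, corresponding to the $0$-graph $\{\emptyset\}$, and $m(i)=0$ for $0\le i<R$. We use three known facts.

**(F1)** For $n\ge s$ there is a random Turán $(n,s,r)$-system containing each $r$-set with probability at most $t(s,r)$. Indeed, $T(n,s,r)/\binom nr$ is nondecreasing in $n$ [7], so we may randomly relabel an optimal system.

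**(F2)** $t(s+1,r+1)\le t(s,r)$. To see this, take the $(r+1)$-sets whose $r$ smallest elements form an edge of the system in (F1).

**(F3)** $B:=\sup_s m(s)<\infty$, by [9, Theorem 1.2].

**Definition.** A *$(c,\varepsilon)$-scheme of order $s$* gives, for every $n\ge s$, a random $r$-graph $G$ on $[n]$ such that
$$\Pr(A\in G)\le c\Big/\binom sR,\qquad \Pr(G\text{ does not cover }S)\le\varepsilon$$
for every $r$-set $A$ and every $s$-set $S$. A pair $(c,\varepsilon)$ is *attainable* if $(c+o(1),\varepsilon+o(1))$-schemes exist along some sequence of orders $s\to\infty$.

The next lemma is Pikhurko's recursion, stated for an arbitrary scheme.

**Lemma 4.** If a $(c,\varepsilon)$-scheme of order $s$ exists, then for every $u\ge R$,
$$m(s+u)\le c\,\frac{\binom{s+u}R}{\binom sR}+\varepsilon\, m(u)\,\frac{\binom{s+u}R}{\binom uR}. \tag{2}$$

*Proof.* Let $n\ge s+u$. Take $G$ from the scheme and, independently, a Turán $(n,u,u-R)$-system $F$ from (F1). Declare an $(r+u)$-set to be an edge if either

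1. its $r$ smallest elements form an edge of $G$, or
2. its $s$ smallest elements form a set not covered by $G$, and its other $u-R$ elements form an edge of $F$.

Consider an $(s+u)$-set $S\cup U$, where $S$ consists of its $s$ smallest elements. If $S$ contains some $A\in G$, then $A\cup U$ is an edge of the first kind. Otherwise choose $A'\in F$ with $A'\subseteq U$. Then $S\cup A'$ is an edge of the second kind.

So we always obtain a Turán system. Its expected density is at most $c/\binom sR+\varepsilon\,t(u,u-R)$. Letting $n\to\infty$ gives (2). ∎

## 3. Reduction to bounded uniformity

For a prime $q$, put $\gamma_q=\prod_{i\ge1}(1-q^{-i})$. Then $|GL_d(\mathbb F_q)|\ge\gamma_q q^{d^2}$, and $\gamma_q\to1$ as $q\to\infty$.

**Lemma 5.** Let $q$ be prime, let $1\le d\le r$, and let $X\sim\mathrm{Bin}(s,q^{-d})$. There is a $(c,\varepsilon)$-scheme of order $s$ with
$$c=\gamma_q^{-1}\,\mathbb E\,m(X),\qquad \varepsilon=\Pr(X<R)+q^{-d}+q^{d-s}.$$

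*Proof.* Give the vertices independent uniform labels $g(x)\in\mathbb F_q^{s-d}$. Say that a vertex set *spans* if its labels span $\mathbb F_q^{s-d}$. For $A\subseteq[n]$, define
$$K(A)=\Bigl\{v\in\mathbb F_q^A:\sum_{x\in A}v_x\,g(x)=0\Bigr\},$$
$$C(A)=\{x\in A:\ v_x=0\text{ for all }v\in K(A)\}.$$
For each $R\le i\le s$, take a Turán $(n,i,i-R)$-system $F_i$ from (F1), independently of $g$. Let $G$ consist of the $r$-sets $A$ with
$$\dim K(A)=d\quad\text{and}\quad C(A)\in F_{|C(A)|+R}.$$

*Covering.* We claim that
$$G\text{ covers every spanning $s$-set $S$ with }|C(S)|\ge R. \tag{3}$$
For such a set, $\dim K(S)=d$. Put $i=|C(S)|$. Since $F_i$ covers $C(S)$, there is an $R$-set $Z\subseteq C(S)$ with $C(S)\setminus Z\in F_i$. All vectors of $K(S)$ vanish on $Z$, so dropping these coordinates identifies $K(S)$ with $K(S\setminus Z)$. Hence $\dim K(S\setminus Z)=d$ and $C(S\setminus Z)=C(S)\setminus Z$. Therefore $S\setminus Z\in G$, proving (3).

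Now fix an $s$-set $S$. By a union bound over nonzero linear functionals, $S$ fails to span with probability at most $q^{-d}$. Conditional on spanning, $K(S)$ is a uniform $d$-dimensional subspace of $\mathbb F_q^S$, by invariance under $GL_s(\mathbb F_q)$.

Similarly, a uniform $d\times s$ matrix $h$, with columns $h(x)$ for $x\in S$, has rank less than $d$ with probability at most $q^{d-s}$. Conditional on full rank, its row space is uniform. We can therefore couple $g$ and $h$ so that
$$\Pr\bigl(S\text{ spans and }K(S)=\operatorname{rowspace}h\bigr)\ge1-q^{-d}-q^{d-s}. \tag{4}$$
On this event, $C(S)$ is the set of zero columns of $h$. The number of zero columns of $h$ is distributed as $X$. Together with (3), this gives the stated $\varepsilon$.

*Density.* Fix an $r$-set $A$ and put $\theta=q^{-d}$. Counting generator matrices, the number of $d$-dimensional subspaces of $\mathbb F_q^A$ with exactly $j$ identically zero coordinates is at most
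$$\binom rj\frac{(q^d-1)^{r-j}}{\gamma_q\,q^{d^2}}.$$
Each is contained in $K(A)$ with probability $q^{-d(s-d)}$. Since the $F_i$ are independent of $g$,
$$\Pr(A\in G)\le\gamma_q^{-1}\sum_{j=0}^r\binom rj\theta^{R+j}(1-\theta)^{r-j}\,t(R+j,j).$$
Multiply by $\binom sR$ and use $\binom sR\binom rj=\binom s{R+j}\binom{R+j}R$. The right side becomes $\gamma_q^{-1}\mathbb E\,m(X)$. ∎

**Proof of Theorem 1.** Let $\ell=\liminf m(s)$ and fix $\alpha,\delta\in(0,1)$. Choose an integer $k>R$ with $m(k)\le\ell+\alpha$. There are arbitrarily large such $k$. By (F2), every integer $i\in[k,(1+2\alpha)k]$ satisfies
$$m(i)\le m(k)\frac{\binom iR}{\binom kR}\le L_k:=(\ell+\alpha)\Bigl(\frac{(1+2\alpha)k}{k-R}\Bigr)^R .$$

Keep $k$ fixed and let $s\to\infty$. Apply Lemma 5 with $d=1$ and with $q$ the least prime exceeding $s/((1+\alpha)k)$. By the prime number theorem, $\mathbb EX\to(1+\alpha)k$. Chebyshev's inequality gives
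$$\Pr\bigl(X\notin[k,(1+2\alpha)k]\bigr)\le\rho_k+o(1),\qquad \rho_k:=\frac2{\alpha^2k}.$$
Thus $(L_k+B\rho_k+o(1),\ \rho_k+o(1))$-schemes exist for **all** large orders $s$.

Write an arbitrary large integer $w$ as $s+u$ with $u=\lfloor\delta w\rfloor$. Lemma 4 gives
$$\limsup_{w\to\infty}m(w)\le(L_k+B\rho_k)(1-\delta)^{-R}+B\rho_k\delta^{-R}.$$
Let $k\to\infty$ through the admissible values, and then let $\alpha,\delta\to0$. We obtain $\limsup m\le\ell$. ∎

**Corollary 6.** If $(c,\varepsilon)$ is attainable and $0<\varepsilon<1$, then
$$\mu_R\le c\,\bigl(1-\varepsilon^{1/(R+1)}\bigr)^{-(R+1)}.$$

*Proof.* Put $\delta=\varepsilon^{1/(R+1)}$. Take $u=\lceil\delta s/(1-\delta)\rceil$ in (2), and let $s\to\infty$ along the given sequence. By Theorem 1,
$$\mu_R\le c(1-\delta)^{-R}+\varepsilon\delta^{-R}\mu_R=c(1-\delta)^{-R}+\delta\mu_R .$$
Since $\mu_R$ is finite, we may rearrange. ∎

## 4. The alteration lemma

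In the following lemma, $G$ is the initial sample and $W$ is the pool of edges used for repair.

**Lemma 7.** Let $c,\omega,\eta>0$ be constants, and write $N=\binom sR$. Suppose that, for a sequence $s\to\infty$ and every $n\ge s$, we have jointly distributed random $r$-graphs $G,W$ on $[n]$ and an event $U_S$ for each $s$-set $S$. Let $Y_S$ be the number of edges of $W$ inside $S$. Assume that, uniformly in $n$, the $r$-set $A$ and the $s$-set $S$:

- **(a)** $\Pr(A\in G)\le(c+o(1))/N$, and $\Pr(A\in W)$ does not depend on $A$;
- **(b)** $\Pr(U_S)\to\omega$;
- **(c)** $\Pr(G\text{ does not cover }S\text{ and }U_S\text{ fails})\to0$;
- **(d)** $\mathbb E\,\bigl|Y_S/N-\eta\mathbf 1_{U_S}\bigr|\to0$.

Then $(c+b\omega,\ \omega e^{-b})$ is attainable for every $b>0$.

*Proof.* Add each edge of $W$ to $G$ independently with probability $b/(\eta N)$. This is at most $1$ for large $s$.

By (a), (b) and (d),
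$$\Pr(A\in W)=\mathbb EY_S/N=\eta\omega+o(1).$$
So $A$ belongs to the enlarged graph with probability at most $(c+b\omega+o(1))/N$.

By (c), the probability that $S$ remains uncovered is at most
$$o(1)+\mathbb E\bigl[\mathbf 1_{U_S}\,e^{-bY_S/(\eta N)}\bigr].$$
This equals $\omega e^{-b}+o(1)$ by (b) and (d), because $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$. ∎

The conclusion does not involve $\eta$. This matters because $\eta$ will be extremely small in both applications.

## 5. Random cliques: proof of Theorem 2

Fix $a>0$ and $p\in(0,1)$. In this section, implied constants may depend on $R,a,p$, but not on $n$ or $s$. Put
$$N=\binom sR,\qquad M=\frac{a}{N\,p^r(1-p)^R}.$$
Take a Poisson number, with mean $M$, of independent random sets $H\subseteq[n]$. Each contains every vertex independently with probability $p$. Define two $r$-graphs:
$$G=\{A:\ A\subseteq H\text{ for some }H\},\qquad W=\{A:\ |A\setminus H|>R\text{ for every }H\}.$$
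Let $U_S$ be the event that $G$ does not cover $S$. We check the hypotheses of Lemma 7.

**Conditions (a) and (c).** Condition (c) holds by definition. The law of $W$ is invariant under permutations of $[n]$, and
$$\Pr(A\in G)\le Mp^r=a(1-p)^{-R}/N .$$
So (a) holds with $c=a(1-p)^{-R}$.

**Condition (b).** Fix an $s$-set $S$. For $D\subseteq S$, let $X_D$ be the number of sampled sets $H$ with $S\setminus H=D$. By Poisson splitting, the $X_D$ are independent Poisson variables. If $|D|=j$, then $X_D$ has mean
$$\lambda_j=Mp^{s-j}(1-p)^j=\frac aN\,\kappa^{\,j-R},\qquad\text{where }\kappa=\frac{1-p}p .$$
Their joint law does not depend on $n$.

The event $U_S$ says that $X_D=0$ whenever $|D|\le R$. Hence
$$\Pr(U_S)=\exp\Bigl(-\sum_{j=0}^R\binom sj\lambda_j\Bigr)\longrightarrow e^{-a}.$$
So (b) holds with $\omega=e^{-a}$.

**Condition (d).** For an $R$-set $Z\subseteq S$, put
$$\mathcal D_Z=\{D\subseteq S:\ |D|>R,\ |D\setminus Z|\le R\},$$
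and let $V_Z$ be the event that $X_D=0$ for all $D\in\mathcal D_Z$.

The set $S\setminus Z$ belongs to $W$ exactly when $X_D=0$ for all $D$ with $|D\setminus Z|\le R$. This is the event $U_S\cap V_Z$. Therefore
$$\frac{Y_S}N=\mathbf 1_{U_S}\cdot\frac1N\sum_Z\mathbf 1_{V_Z}. \tag{5}$$

Classify the sets $D\in\mathcal D_Z$ by $i=|D\cap Z|$ and $j=|D\setminus Z|$. This gives $\Pr(V_Z)=e^{-\Lambda_s}$, where
$$\Lambda_s=\sum_{\substack{0\le i,j\le R\\ i+j>R}}\binom Ri\binom rj\frac aN\,\kappa^{\,i+j-R}.$$
The terms with $j<R$ are $O(1/s)$, so
$$\Lambda_s\longrightarrow a\sum_{i=1}^R\binom Ri\kappa^i=a(p^{-R}-1).$$
Thus $\Pr(V_Z)\to\eta$, where $\eta:=\exp\bigl(-a(p^{-R}-1)\bigr)>0$.

Next let $Z,Z'$ be disjoint, and let $D\in\mathcal D_Z\cap\mathcal D_{Z'}$. Since $|D|>R\ge|D\setminus Z'|$, the set $D$ meets $Z'$. Consequently
$$|D\setminus(Z\cup Z')|\le|D\setminus Z|-1\le R-1 .$$
There are $O(s^{R-1})$ such sets $D$. Each has at most $2R$ elements, so $\lambda_{|D|}=O(s^{-R})$. It follows that
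$$\Pr(V_Z\cap V_{Z'})=\exp\bigl(-2\Lambda_s+O(1/s)\bigr)\longrightarrow\eta^2 .$$

Only an $O(1/s)$ fraction of the pairs $(Z,Z')$ intersect. Hence $N^{-1}\sum_Z\mathbf 1_{V_Z}\to\eta$ in $L^2$, and (5) gives (d).

**Conclusion.** By Lemma 7, the pair
$$\bigl(a(1-p)^{-R}+be^{-a},\ e^{-a-b}\bigr)$$
is attainable. Apply Corollary 6 and then let $p\to0$. This proves (1).

For large $R$, put
$$L=(\ln R)^2,\qquad b=(R+1)\ln\bigl((R+1)L\bigr),\qquad a=\ln b .$$
Then $e^{-(a+b)/(R+1)}\le1/((R+1)L)$. By Bernoulli's inequality, the denominator of (1) is at least $1-1/L$. Therefore
$$\mu_R\le\frac{\ln b+1}{1-1/L}=\ln R+\ln\ln R+1+o(1).\qquad∎$$

## 6. The case $R=1$: proof of Theorem 3

We now apply the alteration lemma to the construction of Lemma 5. This lets us use the efficient Turán systems known for small uniformities.

### The repair pool

Let $R=1$ and fix a prime $q$. Take $s=4q^d$ with $d\to\infty$, and let $g$ and $G$ be as in Lemma 5. Define
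$$W=\Bigl\{A\in\tbinom{[n]}r:\ A\setminus\{y\}\text{ spans for every }y\in A\Bigr\},$$
and let $U_S$ be the event that $S$ spans and $C(S)=\emptyset$.

The variable $X\sim\mathrm{Bin}(s,4/s)$ converges in distribution to a Poisson variable $P$ with mean $4$. Since $m$ is bounded, $\mathbb E\,m(X)\to\mathbb E\,m(P)$. The law of $W$ is permutation invariant. So condition (a) of Lemma 7 holds with $c=\gamma_q^{-1}\mathbb E\,m(P)$.

The error in (4) tends to zero, which gives (b) with $\omega=e^{-4}$. Condition (c) follows from (3), since $S$ spans with probability $1-o(1)$.

For (d), note that $0\le Y_S/s\le1$, so it suffices to work on the event in (4). For $T\subseteq S$, the space $K(S\setminus T)$ is identified with the vectors of $K(S)$ that vanish on $T$. It therefore has dimension $d-\operatorname{rank}h(T)$. Hence $S\setminus T$ spans if and only if the columns of $h$ indexed by $T$ are linearly independent. In particular,
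$$S\setminus\{z\}\in W\iff h(y),h(z)\text{ are linearly independent for every }y\in S\setminus\{z\}.$$

If $h$ has a zero column, then $U_S$ fails and $Y_S=0$. Otherwise $U_S$ holds and $Y_S=Y'$, where $Y'$ counts the one-dimensional subspaces of $\mathbb F_q^d$ that contain exactly one nonzero column of $h$. For uniform $h$,
$$\frac{\mathbb EY'}s=(1-q^{-d})\bigl(1-(q-1)q^{-d}\bigr)^{s-1}\longrightarrow\eta:=e^{-4(q-1)} .$$
Changing one column changes $Y'$ by at most $2$, so the Efron–Stein inequality gives $\operatorname{Var}Y'\le2s$. Thus $Y'/s\to\eta$ in $L^2$, and (d) follows.

Apply Lemma 7 with $b=5$, then Corollary 6, and finally let $q\to\infty$. We obtain
$$\mu_1\le\frac{\mathbb E\,m(P)+5e^{-4}}{(1-e^{-9/2})^2}. \tag{6}$$

### Small uniformities

Put $\tau_j=t(j+1,j)$. Trivially $\tau_0,\tau_1\le1$, and Turán's construction gives $\tau_3\le4/9$ (see [13]). We also use the bound
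$$\tau_{2k}\le\tfrac14+4^{-k} \tag{7}$$
of de Caen, Kreher and Wiseman [2], which generalizes a construction of Giraud.

For completeness, here is its proof. Colour the vertices red or blue at random, and give each red–blue pair an independent uniform bit. A $2k$-set is an edge if it has an even number of vertices of each colour and the bits inside it have even sum. This has probability $\frac14+4^{-k}$.

A $(2k+1)$-set has an odd number of vertices of one colour, say red. Delete each red vertex in turn and add up the resulting bit sums. Every bit is counted an even number of times, so the total is even. The number of summands is odd, so one of them is even. This gives an edge and proves (7).

By (7) and (F2),
$$\tau_2\le\tfrac12,\qquad\tau_4,\tau_5\le\tfrac5{16},\qquad\tau_j\le\tfrac{17}{64}\quad(j\ge6).$$
Since $m(i)=i\,\tau_{i-1}$,
$$
\begin{aligned}
\mathbb E\,m(P)&=4e^{-4}\sum_{j\ge0}\tau_j\frac{4^j}{j!}
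\ \le\ \frac{17}{16}+4e^{-4}\sum_{j=0}^5\Bigl(\tau_j-\frac{17}{64}\Bigr)\frac{4^j}{j!}\\
&\le\frac{17}{16}+4e^{-4}\Bigl(\frac{47}{64}+\frac{47}{16}+\frac{15}8+\frac{103}{54}+\frac12+\frac25\Bigr)
\ <\ \frac{17}{16}+33.42\,e^{-4}.
\end{aligned}
$$
The numerator of (6) is therefore less than $1.7662$, and the denominator exceeds $0.9779$. Hence $\mu_1<1.807$. The lower bound $1/r$ in Theorem 3 is de Caen's [1]. ∎

## 7. Consequences

Known reductions transfer the new bounds to several other problems.

**Covering designs.** Let $C(v,k,j)$ be the least number of $k$-subsets of $[v]$ such that every $j$-set lies in one of them. Taking complements gives $C(v,k,k-R)=T(v,v-k+R,v-k)$. For fixed $R$ and $v-k\to\infty$, we therefore have, uniformly in $k\ge R$,
$$C(v,k,k-R)\le(\mu_R+o(1))\binom v{k-R}\Big/\binom kR .$$

**Asymmetric covering codes.** By [5, Section 2], the least size of an asymmetric binary covering code of length $n$ and fixed radius $R$ satisfies
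$$K^+(n,R)\le(\mu_R+o(1))\,R!\,2^{n+R}/n^R .$$
The factor lost against the volume bound drops from $O(R\log R)$ to $O(\log R)$. For $R=1$ we get $K^+(n,1)\le3.62\cdot2^n/n$ for large $n$, improving the constant $8$ in [5].

**Insertion covering codes.** As the alphabet size tends to infinity, the optimal density of an $R$-insertion covering code of length $r$ is at most $t(r+R,r)$ [10]. So Theorems 2 and 3 bound this density too.

**Stopping redundancy.** For fixed $s$, an MDS code of length $n$ and minimum distance $s+1$ has stopping redundancy $(1+O(1/n))\,T(n,s,s-1)$ [6]. For large fixed $s$ and all sufficiently large $n$, this is at most $\frac{1.81}{s}\binom n{s-1}$.

It remains open whether $\mu_R$ is bounded independently of $R$, and whether $\mu_R>1$ for any $R$.
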